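# A proof of ray-segment scarring for resonance states of the 3-disk billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ray-segment scars have been observed numerically and explained by assuming Gaussian fluctuations on a multifractal background. We derive them for individual resonance states of the deterministic 3-disk system, without any statistical assumption. In the semiclassical limit, the intensity spectrum on the wavelength scale is exactly an integral over pairs of crossing rays, and it equals the Gaussian prediction. For decay rates below the smallest Lyapunov exponent, every state of large wave number $k$ is scarred. Either thin tubes around rays carry arbitrarily high intensity, or there are ridges of length $L\gg 1/k$ with contrast at least of order $(kL)^{-\delta/2}$. Here $\delta<1$ is the partial dimension of the chaotic saddle. Random waves give only $(kL)^{-1/2}$.

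---

Resonance states of chaotic scattering systems live on the fractal backward trapped set, as Casati, Maspero, and Shepelyansky discovered [1]. In position space they show enhanced intensity along segments of rays. These scars were found in dielectric cavities, where they were attributed to a multifractal measure multiplied by universal fluctuations [2]. Ketzmerick and Schmidt exhibited them in a state of the 3-disk system at $k\approx 91242$ [3], and later in all computed states of small wavelength [4]. A formula for the multifractal measure has since been conjectured and tested [5]. For deterministic systems, the universal fluctuations and the scarring rest on numerical evidence.

In this report we prove the universality of the intensity spectrum and deduce the scarring from it. Neither result requires knowing the limit measure. The proofs are in the appendices.

We consider three disks of radius one with centers at mutual distance $R>1+2/\sqrt3\approx2.155$. This includes the value $R=2.2$ of Ref. [3]. A resonance state is an outgoing solution of $-\Delta\psi=k^2\psi$ with Dirichlet conditions. We set $h=1/\operatorname{Re}k$ and $\gamma=-2\operatorname{Im}k$, and normalize the intensity $I=|\psi|^2$ in a fixed large disk. The backward trapped set is $\Gamma_{\rm b}$. The chaotic saddle is $\Gamma_{\rm s}$, with partial dimension $0<\delta<1$ and smallest Lyapunov exponent $\lambda_-$ per unit length.

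Take any sequence of states with $h\to0$ whose decay rates converge to some $\gamma>0$. Along a subsequence, the Wigner functions converge to a measure $\mu$ on positions $x$ and unit directions $\theta$. It is known that $\mu$ is nonzero and that, for the ray flow $\Phi^t$,

$$\operatorname{supp}\mu\subset\Gamma_{\rm b},\qquad \mu(\Phi^tB)=e^{\gamma t}\mu(B).\tag{1}$$

For smooth potentials this is Theorem 4 of Ref. [6]. With Dirichlet walls it follows from the absence of incoming waves and the propagation theorem for semiclassical measures [7], applied to $(-h^2\Delta-1)\psi=-i\gamma h\psi+o(h)$. Since $\gamma>0$, Eq. (1) gives $\mu(\Gamma_{\rm s})=0$.

Let $\Omega$ be an open disk whose closure avoids the scatterers. There Eq. (1) reads $d\mu=e^{\gamma x\cdot\theta}\,dt\,dm(\ell)$, where $m$ is a measure on oriented lines $\ell$ and $t$ is arc length. Label two nonparallel lines by their crossing point $x$ and their directions $\theta,\theta'$. We define the *crossing measure*

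$$d\mu_\times(x,\theta,\theta')=e^{\gamma x\cdot(\theta+\theta')}\,\frac{dm(\ell)\,dm(\ell')}{|\theta\wedge\theta'|}.\tag{2}$$

To probe the intensity we use a smooth filter $a(x,q)$, compactly supported in $\Omega\times\{0<|q|<2\}$:

$$A(x)=\frac1{(2\pi h)^2}\int_\Omega dx'\!\int dq\;e^{i(x-x')\cdot q/h}\,a(x,q)\,I(x').\tag{3}$$

**Theorem 1.** *For every such sequence and every filter,*

$$\lim_{h\to0}\int|A(x)|^2\,dx=\int|a(x,\theta-\theta')|^2\,d\mu_\times .\tag{4}$$

If $d\mu=dx\,d\mu_x(\theta)$ has a square-integrable position density, then $d\mu_\times=dx\,d\mu_x(\theta)\,d\mu_x(\theta')$ for $\theta\ne\pm\theta'$. Equation (4) is then exactly what Wick's theorem gives for a complex Gaussian wave with local spectrum $\mu_x$. Here it holds for individual states, with no average over resonances.

To detect scars, fix even functions $\alpha,\omega\in C_c^\infty(\mathbb R)$. We require $\alpha=1$ on $[-8,8]$, $\omega(t)=1$ for $\frac12\le|t|\le2$, and $\omega=0$ near zero. For a smooth window $0\le\chi\le1$, a smooth unit vector field $e(x)$, and small $\eta$, the *ridge filter* is

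$$a(x,q)=\chi(x)\,\alpha\!\left(\frac{q\cdot e(x)}{\eta^2}\right)\omega\!\left(\frac{q\cdot e(x)^\perp}{\eta}\right).\tag{5}$$

It averages the intensity along a segment of direction $e$ and length $L=h/\eta^2$. It then subtracts the flanks, using a profile of width $h/\eta$ and zero mean. We call the $L^2$ norm $\|A\|$ the *contrast*.

Only pairs of rays within an angle $O(\eta)$ of $\pm e$ contribute to Eq. (4). Hence ridges can only run along backward trapped rays. Berry's isotropic random wave also has ridges [8], but Wick's theorem bounds their root-mean-square contrast by $C\eta$.

**Theorem 2.** *If $\gamma<\lambda_-$, at least one of the following holds.*

*(a) For every $M$ there is a tube $T$ around a backward trapped ray segment of length $(R-2)/3$ such that*

$$\liminf_{h\to0}\frac1{|T|}\int_TI\,dx\ge M .$$

*(b) There are $c>0$, a window $\chi$, and arbitrarily small $\eta$, each with a direction field $e$, such that*

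$$\lim_{h\to0}\|A\|\ge c\,\eta^{\delta}=c\,(L/h)^{-\delta/2}.\tag{6}$$

*For $\gamma\ge\lambda_-$, statement (b) still holds unless $m$ is carried, near the saddle, by countably many Lipschitz curves.*

In case (b) the contrast exceeds that of random waves by the unbounded factor $(L/h)^{(1-\delta)/2}$. The window and the field come from finite families fixed by the classical geometry and by $\eta$. Passing to subsequences loses nothing:

**Corollary.** *Fix $0<\gamma_1<\gamma_2<\lambda_-$, $\delta<\delta'<1$, and $M>1$. There are $k_*,r_*>0$ such that every resonance state with $\operatorname{Re}k>k_*$ and $\gamma\in[\gamma_1,\gamma_2]$ has either*

- *a tube as in (a), of width at least $r_*$, with mean intensity at least $M$, or*
- *a ridge filter with $r_*\le\eta\le1/M$ and contrast at least $M\eta^{\delta'}$.*

Indeed, a sequence of exceptions with $k_*\to\infty$ and $r_*\to0$ would contradict Theorem 2.

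Appendix A shows that $\lambda_-\ge3.3/R$. For $R=2.2$ the corollary therefore covers all decay rates $0<\gamma<1.5$. This includes the rates $0.62$ and $1.39$ of both states in Ref. [3].

Multifractality strengthens the scars. In Eq. (6), $\delta$ may be replaced by any exponent above $(\delta+d_2)/2$, where $d_2\le\delta$ is the transverse correlation dimension defined in Appendix D. Numerically, states at the natural decay rate $\gamma_{\rm nat}$ approach the natural measure [4]. If $\mu$ is that measure, Appendix E gives the exact exponent of the strongest ridges near the saddle,

$$d_\infty=1-\gamma_{\rm nat}/\lambda_- .\tag{7}$$

Theorem 1 rests on the fact that a chord of a circle determines its endpoints up to a point reflection. This fact underlies Zygmund's $L^4$ estimate and the bilinear identities of Refs. [9]. The reflected pair drops out here because the saddle has zero weight. Appendix C adapts Besicovitch's covering argument [10]; related energy estimates are due to Chang and Tolsa [11].

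Several questions remain open. We do not identify $\mu$ or obtain the full exponential intensity distribution. The threshold $k_*$ is not effective, and the ridges in (b) are long compared with the wavelength but short compared with the disks. Finally, our statements apply to whatever resonances lie in the given range of decay rates. Their abundance there is known numerically [4] and is not proved here.

## Appendix A: Classical dynamics

*No trapped ray is tangent to a disk.* For a unit vector $n$, maximize $x\cdot n$ over the saddle. The maximum is attained at a nontangential reflection. Both legs leaving that point have nonpositive component along $n$, and so does the outward normal, which bisects them. The maximum is therefore at most the value of $x\cdot n$ at that disk's center. Hence all trapped rays stay in the triangle of the centers.

A tangent to a disk at a point of this triangle crosses a side within distance $2/\sqrt3$ of the disk's center. Since $2/\sqrt3<R-1$, it leaves the triangle before meeting another disk.

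The saddle is thus a compact, isolated, hyperbolic set. It is a horseshoe for $R>4/\sqrt3$ [12], and by structural stability throughout our range of $R$.

*Local structure.* At the midpoint of a trapped flight, take coordinates $(s,y)$ along and across the flight. Write nearby rays as $y=b+vs$ and set $\ell=(b,v)$. In a small box $\Pi$ around $(0,0)$ we use these standard properties of horseshoes [13]:

1. $\Gamma_{\rm b}\cap\Pi$ consists of unstable leaves $v=g(b)$. Their slopes depend continuously on the point and are bounded by a constant $C_0$.
2. For every small $\eta$, it is covered by at most $C\eta^{-\delta}$ strips $|v-g_i(b)|\le\eta$ around leaves.
3. Its rays have no tangency in their past. Going back $n$ flights, of total length $t_n$, contracts a leaf by a factor $J_n\ge c_\lambda e^{\lambda t_n}$ for every $\lambda<\lambda_-$.

Fix a small $s_0\le1/(2C_0)$. Choose a window $\chi$, supported away from the scatterers, that equals one on the segments $|s|\le s_0$ of all rays in $\Pi$.

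Finitely many such boxes cover all midpoints. At least one has $m(\Pi)>0$, because $\operatorname{supp}\mu$ is closed and invariant and its rays approach the saddle in the past.

*Lower bound on $\lambda_-$.* We use Wojtkowski's quadratic form [14]. Consider a flight of length $\tau$, with cosines $c,c'$ of the reflection angles at its ends. Assign half of each reflection to this flight. Its stability matrix $S$, acting on displacement and angle $(y,y')$, has positive entries, determinant one, and

$$S_{11}=1+\tau/c,\qquad S_{22}=1+\tau/c'.$$

Expanding the product of the new components shows that $\sqrt{yy'}$, for $y,y'>0$, grows at least by the factor

$$\sqrt{S_{11}S_{22}}+\sqrt{S_{12}S_{21}}=\exp\big(\operatorname{arcosh}\sqrt{S_{11}S_{22}}\big).$$

In the unstable direction, $\sqrt{yy'}$ is comparable to $|y|$. Projecting the vector between the two centers onto the flight gives $c+\tau+c'\le R$. Since $\ln(1+\tau/c)$ is convex and decreasing in $c$, we get $\sqrt{S_{11}S_{22}}\ge(R+\tau)/(R-\tau)$. With $\xi=\sqrt{\tau/R}$ this yields

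$$\lambda_-\ge\frac2R\,\min_{0<\xi<1}\frac{\operatorname{artanh}\xi}{\xi^2}\ge\frac{3.3}R .$$

For the last step, the function is convex, as its series shows. At $\xi=0.8$ its value exceeds $1.71$ and its slope lies between $0$ and $0.05$.

## Appendix B: Proof of Theorem 1

Write $\operatorname{Op}(a)$ for the operator in Eq. (3), and $D=-i\partial$. Let $u=\varphi\psi$, where $\varphi\in C_c^\infty(\Omega)$ equals one near the spatial support of $a$. Replacing $I$ by $|u|^2$ changes $A$ by $O(h^\infty)$. The Helmholtz equation and interior elliptic estimates give

$$\|(-h^2\Delta-1)^ju\|\le C_jh^j\qquad(j\ge0).\tag{8}$$

*Splitting into two branches.* Consider

$$F(x,z)=u(x+z/2)\,\overline{u(x-z/2)},$$

and let $q,\zeta$ be the momenta conjugate to $x,z$. The two factors have momenta $\zeta\pm q/2$. For $0<|q|<2$, both are unit vectors exactly when

$$\zeta=\pm p(q),\qquad p(q)=\sqrt{1-|q|^2/4}\;\,q^\perp/|q| .$$

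Choose a real $\sigma\in C_c^\infty(\{0<|q|<2\})$ equal to one on the $q$-support of $a$. Extend $p$ from $\operatorname{supp}\sigma$ to a smooth compactly supported function. Choose a smooth $\kappa:\mathbb R\to[0,1]$ with $\kappa(t)+\kappa(-t)=1$ and $\kappa(t)=0$ for $t\le-\frac12$.

Put $\kappa_\pm=\kappa(\pm\zeta\cdot p/|p|^2)$. Let $F_\pm$ be the result of applying the Fourier multiplier $\sigma\kappa_\pm$ to $F$, and let $f_\pm=F_\pm(\cdot,0)$. Then

$$A=\operatorname{Op}(a)(f_++f_-)+O(h^\infty).\tag{9}$$

The difference and the mean of the two expressions $|\zeta\pm q/2|^2-1$ are $2\zeta\cdot q$ and $|\zeta|^2-|p|^2$. Decomposing $\zeta$ along $q$ and $p$ therefore gives, on the support of $\sigma\kappa_\pm$,

$$|\zeta\mp p(q)|\le C\Big(\big||\zeta+q/2|^2-1\big|+\big||\zeta-q/2|^2-1\big|\Big).$$

By Eq. (8) and Plancherel's theorem, all $z$-derivatives of $e^{\mp iz\cdot p(hD_x)/h}F_\pm$ are bounded in $L^2(\mathbb R^4)$, uniformly in $h$. Sobolev embedding in $z$ shows that $f_\pm$ is bounded in $L^2(\mathbb R^2)$ and that

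$$F_\pm(\cdot,z)=e^{\pm iz\cdot p(hD_x)/h}f_\pm+O_{L^2}(|z|).\tag{10}$$

*The limit of each branch.* Let $g(x,q)$ be a smooth, compactly supported symbol, with support inside the interior of $\{\varphi=1\}$. Since $[p(hD),\operatorname{Op}(g)]=O(h)$, Eq. (10) gives, uniformly in $h$,

$$\langle\operatorname{Op}(g)f_\pm,f_\pm\rangle=\langle\operatorname{Op}(g)F_\pm(\cdot,z),F_\pm(\cdot,z)\rangle+O(|z|).$$

Average this over $z$ with a smooth probability density $\rho_r(z)=r^{-2}\rho(z/r)$ supported in $|z|\le r$. The right side becomes an ordinary observable of the tensor product $F$, whose semiclassical measure is the product measure. As $h\to0$ it tends, up to $O(r)$, to

$$\iint\rho_r(x-x')\,g\!\left(\tfrac{x+x'}2,\theta-\theta'\right)\sigma^2\kappa_\pm^2\;d\mu(x,\theta)\,d\mu(x',\theta').\tag{11}$$

For two fixed lines, the map from their arc lengths to $x-x'$ has Jacobian $|\theta\wedge\theta'|$. This is bounded below on $\operatorname{supp}\sigma$. By dominated convergence, Eq. (11) tends to $\int g\,\sigma^2\kappa_\pm^2\,d\mu_\times$ as $r\to0$. Here $\kappa_\pm$ is the indicator of $(\theta+\theta')/2=\pm p(q)$.

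Thus $f_\pm$ has a semiclassical measure $\mu_\pm$ on $(x,q)$. It is the image of $\sigma^2\kappa_\pm\,\mu_\times$ under $q=\theta-\theta'$.

If the position density is square integrable, the limit $r\to0$ of Eq. (11) can also be taken using the continuity of translations in $L^2$. This gives the product form stated after Theorem 1.

*The branches do not interfere.* For $\mu_+$-almost every $(x,q)$, the ray $(x,p+q/2)$ lies in $\Gamma_{\rm b}\setminus\Gamma_{\rm s}$, so it escapes in the future. For $\mu_-$-almost every $(x,q)$, its reversal $(x,-p-q/2)$ lies in $\Gamma_{\rm b}$, so it is trapped in the future. Hence $\mu_+$ and $\mu_-$ are mutually singular.

Choose a smooth symbol $0\le\vartheta\le1$ for which $\int|a|^2(1-\vartheta)\,d\mu_+$ and $\int|a|^2\vartheta\,d\mu_-$ are arbitrarily small. Insert $1=\vartheta+(1-\vartheta)$ into the cross term of Eq. (9). The Cauchy–Schwarz inequality shows that this term tends to zero. The two diagonal terms add up to Eq. (4). ∎

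## Appendix C: Rays must cross

Two rays in $\Pi$ cross at $|s|\le s_0$ when $\Delta v\neq0$ and $|\Delta b|\le s_0|\Delta v|$. For a finite measure $\nu$ on $\Pi$, define

$$E(\nu)=\iint_{\Delta v\ne0,\ |\Delta b|\le s_0|\Delta v|}\frac{d\nu(\ell)\,d\nu(\ell')}{|\Delta v|}.$$

**Lemma.** *If $\nu$ gives zero weight to every Lipschitz graph $v=G(b)$, then $E(\nu)\ge c\,\nu(\Pi)^2$. The constant $c>0$ depends only on $\Pi$ and $s_0$.*

*Proof.* Rescale $v$ so that $s_0=1$. We use closed balls in the maximum norm and may assume $E(\nu)<\infty$. Let $\mathcal C(\ell)$ be the cone of rays with $\Delta v\ne0$ and $|\Delta b|\le|\Delta v|$ relative to $\ell$.

For almost every $\ell$, the integral $\int_{\mathcal C(\ell)}d\nu/|\Delta v|$ is finite. Given $\varepsilon>0$, there are therefore $r_\varepsilon>0$ and a compact set $Z$, carrying at least half the weight, such that

$$\nu\big(\mathcal C(\ell)\cap B(\ell,r)\big)\le\varepsilon r\qquad(\ell\in Z,\ r\le r_\varepsilon).\tag{12}$$

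We first show that every ball $B$ of radius $r\le r_\varepsilon/4$ satisfies

$$\nu(Z\cap B)\le C\varepsilon r .\tag{13}$$

For $\ell=(b,v)\in Z\cap B$, let $H(\ell)$ be the maximum of $|\Delta v|$ over points of $Z\cap B$ with $|\Delta b|\le|\Delta v|/10$. The points with $H=0$ lie on a Lipschitz graph and have zero weight.

Suppose $H=H(\ell)>0$, with the maximum attained at $\ell^*=(b^*,v^*)$. Take any $\ell'=(b',v')\in Z\cap B$ with $|b'-b|\le H/10$. Maximality gives $|v'-v|\le H$. Also $|b'-b^*|\le H/5$, and one of $|v'-v|$ and $|v'-v^*|$ is at least $H/2$. Hence $\ell'$ lies in $\mathcal C(\ell)\cap B(\ell,H)$ or in $\mathcal C(\ell^*)\cap B(\ell^*,2H)$. By Eq. (12), all such $\ell'$ together weigh at most $3\varepsilon H$.

Now apply Vitali's covering lemma to the intervals $|b'-b|\le H(\ell)/50$. It gives a disjoint subfamily whose fivefold enlargements cover them all. Disjointness implies $\sum H\le Cr$, which proves Eq. (13).

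Let $\nu_Z$ be the restriction of $\nu$ to $Z$. For $|s|\le\frac12$, divide the range of $b+sv$ into at most $C/r$ intervals of length $r$. The Cauchy–Schwarz inequality gives

$$(\nu_Z\otimes\nu_Z)\{|\Delta b+s\Delta v|\le r\}\ge c\,r\,\nu(\Pi)^2 .$$

Integrate over $s$, divide by $r$, and split the pairs into two classes.

- A pair with $|\Delta v|\ge2r$ contributes only if $|\Delta b|\le|\Delta v|$, and then at most $2/|\Delta v|$.
- A pair with $|\Delta v|<2r$ contributes only if $|\Delta b|\le2r$, and then at most $1/r$.

For small $r$, Eq. (13) bounds the second class. We obtain

$$c\,\nu(\Pi)^2\le2E(\nu)+C\varepsilon\,\nu(\Pi).$$

Letting $\varepsilon\to0$ proves the lemma. ∎

## Appendix D: Proof of Theorem 2

In each box write $m=m_{\rm reg}+\nu$. Here $m_{\rm reg}$ is carried by countably many Lipschitz graphs $v=G(b)$, and $\nu$ gives zero weight to each such graph. Since some box has positive weight, it suffices to prove the following two implications.

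*If $\nu\ne0$, then (b) holds for any $\gamma>0$.* Partition $\nu$ into $N\le C\eta^{-\delta}$ pieces of weights $p_i$, each contained in one strip of property 2. Two rays of one strip that cross at $|s|\le s_0$ satisfy

$$|\Delta v|\le2\eta+C_0|\Delta b|\le2\eta+|\Delta v|/2 ,$$

so $|\theta-\theta'|\le|\Delta v|\le4\eta$.

Let $\mu_\times^\Pi$ be the part of $\mu_\times$ that comes from pairs in $\Pi$ crossing at $|s|\le s_0$. Its density is comparable to $1/|\Delta v|$. Applying the lemma to each piece gives, for every small $\eta$,

$$\mu_\times^\Pi\{0<|\theta-\theta'|\le4\eta\}\ge c\sum_ip_i^2\ge\frac{c\,\nu(\Pi)^2}N\ge c'\eta^\delta .\tag{14}$$

Let $X(\eta)=\mu_\times^\Pi\{\eta<|\theta-\theta'|\le2\eta\}$ for dyadic $\eta$. If $X(\eta)=o(\eta^\delta)$, summing the geometric series contradicts Eq. (14). Thus $X(\eta)\ge c\eta^\delta$ for arbitrarily small $\eta$.

Fix such an $\eta$, and sort the pairs by the strip containing their first ray. Some strip $i$ receives weight at least $X(\eta)/N\ge c\eta^{2\delta}$.

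Extend $g_i$ to $\mathbb R$ with the same Lipschitz constant. Since $s_0C_0\le\frac12$, exactly one ray of this leaf passes through each point $x$ with $|s|\le s_0$. Its slope $v_i(x)$ is continuous. Any ray of the strip through $x$ obeys

$$|v-v_i(x)|\le\eta+\tfrac12|v-v_i(x)|,$$

so $|v-v_i(x)|\le2\eta$. Choose a smooth field $e(x)$ within an angle $\eta/2$ of the leaf's direction.

For each selected pair, the bisector of $\theta$ and $\theta'$ lies within $4\eta$ of $e(x)$. The vector $q=\theta-\theta'$ is perpendicular to the bisector, so

$$|q\cdot e|\le8\eta^2,\qquad \eta/2\le|q\cdot e^\perp|\le2\eta .$$

The filter (5) equals one on all these pairs. Theorem 1 then gives $\lim\|A\|^2\ge c\eta^{2\delta}$, which is Eq. (6).

To obtain the multifractal refinement, define

$$d_2=\liminf_{\eta\to0}\frac{\ln\sum_ip_i^2}{\ln\eta}\le\delta .$$

For every $d>d_2$, Eq. (14) gives $X(\eta)\ge\eta^{d}$ for arbitrarily small $\eta$. The same argument then yields $\lim\|A\|^2\ge c\eta^{d+\delta}$.

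*If $m_{\rm reg}\ne0$ and $\gamma<\lambda_-$, then (a) holds.* Take a Lipschitz graph $G$ of positive weight, and project the restriction of $m$ to $G$ onto the $b$-axis. Write $G_r$ for the part of the graph with $|b-b_0|\le r$.

If the projected measure has a singular part, there is a point $b_0$ with $m(G_r)/r\to\infty$. Going back one flight and taking tubes of width $Cr$ around its middle gives (a).

Otherwise the projection has a density $f$, positive on a set $Y$ of positive length whose graph lies in $\Gamma_{\rm b}$. We claim that $G$ is tangent to the unstable leaf at almost every point of $Y$.

Suppose not. By Egorov's theorem and property 1, there are $\varepsilon>0$ and a subset $Y_0\subset Y$ of positive length and small diameter with the following property. All difference quotients of $G$ on $Y_0$ lie in an interval that stays at distance $\varepsilon$ from the slopes of all nearby leaves. For small $\eta$, each strip of property 2 then contains a part of $Y_0$ of diameter at most $2\eta/\varepsilon$. The length of $Y_0$ is therefore at most $C\eta^{1-\delta}/\varepsilon$, which tends to zero. This contradiction proves the claim.

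Choose a Lebesgue point $b_0\in Y$ of $f$ at which $G$ is tangent to the leaf. Then $m(G_r)=(2f(b_0)+o(1))\,r$. Fix $n$ and follow these rays back through $n$ flights.

By property 3 and the tangency, for small $r$ they lie within $Cr/J_n$ of the central ray. By Eq. (1), their weight is at least $c\,e^{-\gamma t_n}m(G_r)$. The constants are independent of $n$, since all these flights are near the compact saddle.

An open tube $T$ of width $C'r/J_n$ around the middle of that flight contains all these rays over its length. Choosing $\gamma<\lambda<\lambda_-$, we find

$$\liminf_{h\to0}\frac1{|T|}\int_TI\,dx\ \ge\ c\,f(b_0)\,e^{-\gamma t_n}J_n\ \ge\ c'\,e^{(\lambda-\gamma)t_n}.$$

The right side is unbounded in $n$, which proves (a). ∎

## Appendix E: Natural measure

Assume that $\mu$ is the natural measure. Near the saddle, its densities along unstable leaves are bounded above and below [15]. Consider a small window there, and fields $e$ close to the direction of the trapped flight. We write $\asymp$ for equality up to bounded factors.

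Rays with the same past itinerary $w$, of length $t_w$ and expansion $J_w$, form a bundle of angular width $\asymp1/J_w$. By bounded distortion [13], its two sub-bundles are separated by a comparable gap. Its preimage occupies a fraction $\asymp1/J_w$ of each leaf in a Markov rectangle. Equation (1) therefore gives its weight,

$$p_w\asymp e^{\gamma_{\rm nat}t_w}/J_w .$$

The local measure $\mu_x$ gives the bundle a comparable weight.

At each point, the filter (5) sees a bounded number of bundles with $J_w\asymp1/\eta$. By Eq. (4) and property 3, for every $\lambda<\lambda_-$,

$$\lim\|A\|\le C\max_w p_w\le C_\lambda\,\eta^{1-\gamma_{\rm nat}/\lambda}.$$

Conversely, the two sub-bundles of $w$ cross each other with weight $\asymp p_w^2$, at angles $\asymp1/J_w$. These pairs occupy a bounded number of dyadic ranges and strips. Selecting one of each, as in Appendix D, gives $\lim\|A\|\ge c\,p_w$ for some $\eta\asymp1/J_w$.

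For every $\lambda>\lambda_-$ there are arbitrarily long itineraries ending in the window with $J_w\le Ce^{\lambda t_w}$. They give $\lim\|A\|\ge c\,\eta^{1-\gamma_{\rm nat}/\lambda}$. Together the two bounds prove Eq. (7). ∎
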